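\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nota}{Notation}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title[Edge-transitive graphs in which an orbit induces a cycle]
{On the valence of edge-transitive graphs in which an orbit induces a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kov\'acs and Ruff proved that an edge-transitive bicirculant of twice odd order has valence at most $6$ if one of its two orbits induces a cycle. We show that the valence is bounded for any number of orbits: if an edge-transitive regular graph has an automorphism with $k$ orbits, of arbitrary lengths, and a longest orbit induces a cycle, then its valence is bounded by a function of $k$. No such bound can grow more slowly than $k^{5/4}$. For $k=2$ we obtain the sharp bound $6$ for all orders, and with edge-transitivity weakened to $1$-walk-regularity. The classification of finite simple groups is not used.
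\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Groups are finite, and graphs are finite and simple. By a \emph{bicirculant} one means a graph with an automorphism that has exactly two orbits, these being of equal length. We are interested in the situation where an orbit of an automorphism induces a cycle, and we allow more than two orbits as well as unequal lengths.

\begin{nota}
For $k\ge 1$ and $d\ge 2$, let $\F_k(d)$ be the family of $d$-regular graphs having an automorphism with at most $k$ orbits such that some orbit of maximal length induces a cycle. Let $\F(d)\subseteq\F_2(d)$ consist of the graphs for which such an automorphism can be chosen with two orbits of equal length.
\end{nota}

The families $\F(3)$, $\F(4)$ and $\F(5)$ consist of the generalised Petersen, Rose Window and Taba\v{c}jn graphs, whose edge-transitive members were determined in \cite{FGW,KKM,AHKOS}. Jajcay, Miklavi\v{c}, \v{S}parl and Vasiljevi\'c \cite{JMSV} constructed infinitely many edge-transitive graphs in $\F(6)$. They asked for which $d>6$ there are edge-transitive graphs in $\F(d)$, and for which there are infinitely many \cite[Question~1.1]{JMSV}.

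The closest earlier result is due to Kov\'acs and Ruff \cite{KR}: an edge-transitive graph of twice odd order in $\F(d)$, $d\ge6$, is the complement of the Petersen graph. Kov\'acs \cite{K1,K2} subsequently classified the edge-transitive graphs in $\F(6)$. The proof in \cite{KR}, like the reduction theory of arc-transitive bicirculants in \cite{DGJ}, uses M\"uller's list \cite{M} of the primitive groups containing an element with two cycles, and so depends on the classification of finite simple groups. That list was extended to four cycles in \cite{GMPS}.

Our first theorem bounds the valence for every number of orbits.

\begin{thm}\label{main}
For every $k\ge1$ there is a largest integer $d=f(k)$ such that $\F_k(d)$ contains an edge-transitive graph. Furthermore,
$$
f(2)=6,\qquad f(k)\ge 4k-2,\qquad\text{and}\qquad f(k)\ge(2-o(1))\,k^{5/4}\ \text{ as } k\to\infty .
$$
\end{thm}

For two orbits, transitivity can be replaced by a counting condition. A graph is \emph{$1$-walk-regular} \cite{DFG} if, for every $\ell$, the number of walks of length $\ell$ from $x$ to $y$ takes one value on all pairs with $x=y$ and one value on all adjacent pairs. This class contains the vertex- and edge-transitive graphs, the distance-regular graphs, and the graphs of the relations of symmetric association schemes.

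\begin{thm}\label{two}
If $d>6$, then no graph in $\F_2(d)$ is $1$-walk-regular.
\end{thm}

In particular, the answer to both questions of Jajcay et al.\ is that there is no such $d$. Two problems are left open. The upper bound for $f(k)$ given by our proof is effective but enormous, and we do not know whether $f$ is bounded by a polynomial. Also, we do not classify the $1$-walk-regular graphs in $\F(6)$.

Section~\ref{sec:known} collects the tools. Section~\ref{sec:sums} contains the inequality for sums over roots of unity behind Theorem~\ref{two}. In Section~\ref{sec:large} we compare the adjacency matrix with the class sum of the given automorphism $c$. The outcome, Proposition~\ref{share}, is stronger than the finiteness of $f(k)$: if a vertex in a longest orbit is adjacent to its image under $c$, then the proportion of its neighbours lying in that orbit is bounded below in terms of $k$. Theorems~\ref{two} and~\ref{main} are proved in Sections~\ref{sec:two} and~\ref{sec:main}.

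Several ingredients have well-known precedents. Galois conjugation of the characters of a cyclic subgroup is a classical device of Burnside, Schur and Wielandt (see \cite{W}). The reduction of a bicirculant to $2\times2$ matrices is standard for strongly regular bicirculants (see \cite{RJ}). Separating the representations of small degree from the others is familiar from quasirandom groups \cite{Go}, and finding a gap between eigenvalues by the pigeonhole principle is familiar from spectral proofs of the regularity lemma.

\section{Preliminaries}\label{sec:known}
\subsection{Graph theory}
We write $X(x,y)$ for the entries of a matrix $X$.

\begin{lem}\label{walk}
Let $\G$ be $1$-walk-regular of valence $d$, and let $E$ be the orthogonal projection onto the eigenspace of its adjacency matrix $A$ for the eigenvalue $\theta$. Then $d\,E(x,y)=\theta E(x,x)$ for every edge $\{x,y\}$.
\end{lem}
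\begin{proof}
Being a polynomial in $A$, the matrix $E$ is constant on adjacent pairs. Compare the $(x,x)$-entries in $AE=\theta E$.
\end{proof}

\begin{lem}\label{gen}
Let $\G\in\F_k(d)$. There are $c\in\aut(\G)$ with at most $k$ orbits and a vertex $u$ adjacent to $u^c$ such that the orbit $U$ of $u$ has maximal length and induces a cycle. If $\G$ is edge-transitive, then it is vertex-transitive and $1$-walk-regular.
\end{lem}
\begin{proof}
Let $g$ be an automorphism as in the definition of $\F_k(d)$, and let $\{u,u^{g^i}\}$ be an edge of the cycle induced by the orbit $U$. As the cycle is connected, $\gcd(i,|U|)=1$. Take $c=g^j$, where $j\equiv i\pmod{|U|}$ and $\gcd(j,\ord(g))=1$. If $\G$ is edge-transitive, then every vertex can be mapped to $u$ or $u^c$, hence to $u$. The last assertion follows because the powers of the adjacency matrix are symmetric and $\aut(\G)$-invariant.
\end{proof}

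\subsection{Group theory}
Let $G\le\sym(V)$. The space $\C^V$, with its standard inner product, is a $G$-module via the permutation matrices $P_g$, where $(P_g\xi)(x)=\xi(x^g)$. Fix $c\in G$ with at most $k$ orbits, and for a root of unity $z$ put
$$
H_z=\{\xi\in\C^V: P_c\xi=z\xi\}.
$$
Choose a point $x_O$ in each orbit $O$ of $c$. If $z^{|O|}=1$, let $e_{O,z}$ take the value $z^i/\sqrt{|O|}$ at $x_O^{c^i}$ and vanish outside $O$. These functions form an orthonormal basis of $H_z$, so $\dim H_z\le k$.

\begin{lem}\label{galois}
Let $X$ be a rational matrix commuting with $P_c$, and let $\lambda$ be an eigenvalue of $X$ on $H_1$. Then $[\Q(\lambda):\Q]\le k$. If $\lambda$ is an eigenvalue of $X$ on $H_z$, then it is one on $H_{z'}$ for every conjugate $z'$ of $z$ over $\Q(\lambda)$.
\end{lem}
\begin{proof}
In the basis of $H_1$ formed by the characteristic functions of the orbits, $X$ has a rational matrix. For the second assertion, apply a field automorphism to an eigenvector with algebraic entries.
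\end{proof}

We use two classical theorems, for which see \cite[Chapters~6 and~14]{I}.

\begin{thm}[Clifford]\label{clifford}
If $W$ is an irreducible $\C G$-module and $N\lhd G$, then $W$ is the direct sum of its $N$-homogeneous components, and $G$ permutes these transitively.
\end{thm}

\begin{thm}[Jordan]\label{jordan}
For every $b$ there is an integer $J(b)$ such that each finite subgroup of $GL_b(\C)$ has an abelian normal subgroup of index at most $J(b)$.
\end{thm}

\subsection{Roots of unity}
Let $\Omega_m$ be the set of primitive $m$-th roots of unity, and let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. If $j$ has additive order $e$ in $\Z_m$, then
\begin{equation}\label{eq:ram}
\frac1{\varphi(m)}\sum_{z\in\Omega_m}z^j=\frac{\mu(e)}{\varphi(e)}.
\end{equation}
By a \emph{weight} on $\Z_m$ we mean a function $\nu\ge0$ with $\sum_j\nu(j)\le1$. For $z^m=1$ we write $\hat\nu(z)=\sum_j\nu(j)z^j$.

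\begin{lem}\label{atom}
For every $\alpha>0$ there is $\eta(\alpha)>0$ with the following property. If $m\ge1$ and $\nu$ is a weight on $\Z_m$ such that the mean of $|\hat\nu|^2$ over $\Omega_m$ is at least $\alpha$, then $\max\nu\ge\eta(\alpha)$.
\end{lem}
\begin{proof}
Choose $L\ge1$ such that $\varphi(e)\ge2/\alpha$ for all $e>L$. There are at most $\varphi(e)$ elements of order $e$ in $\Z_m$, so \eqref{eq:ram} gives
$$
\alpha\le\sum_i\nu(i)\sum_j\frac{\nu(j)}{\varphi(\ord(i-j))}\le L\max\nu+\frac\alpha2 .
$$
Take $\eta(\alpha)=\alpha/(2L)$.
\end{proof}

\section{A lemma on sums over roots of unity}\label{sec:sums}
For real $D\ge3$ and $r,t\in[-2,2]$ define
$$
h_D(r,t)=\frac{D+t}{2D+r+t}\Big(r+\frac{2D}{D+4}\Big),\qquad
h(r,t)=h_3(r,t)=\frac{(3+t)(r+\frac67)}{6+r+t}.
$$

\begin{lem}\label{ineq}
For $D\ge3$ and $r,t\in[-2,2]$ the following hold.
\begin{enumerate}[{\rm (1)}]
\item $h_D(r,t)\ge h(r,t)$.
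\item $1512\,h(r,t)\ge P(r)+Q(t)$, where
$$P(r)=648+648r-171r^2+14r^3,\qquad Q(t)=108t-81t^2+14t^3.$$
\item $h(r,-2)\ge1-\frac{11}{175}(r^2-4r+13)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Put $\kappa=2D/(D+4)$. The derivative of $h_D(r,t)$ with respect to $D$ has the sign of
$$
(r+\kappa)(r-t)+8(D+t)(2D+r+t)/(D+4)^2 .
$$
The first term is at least $-(t+\kappa)^2/4$. So it suffices to show that $y=(D+4)t+2D$ satisfies $y^2\le32(D+t)(2D+r+t)$. This holds because $-8\le y\le4(D+t)$, while the right-hand side is at least $64$ and at least $32(D+t)^2$.

(2): Let $g(r,t)=\partial h/\partial t=(r+\frac67)(3+r)/(6+r+t)^2$. Direct expansion shows that $Q'(t)=1512\,g(-t,t)$ and that (2) is an equality for $t=-r$. Furthermore, $g$ is increasing in $r$, since
$$
(6+r+t)^3\,\partial g/\partial r=\tfrac{15}7(3+r)+(3+t)(2r+\tfrac{27}7)\ge\tfrac{15}7-\tfrac57>0 .
$$
Hence the derivative of $1512\,h(r,t)-Q(t)$ with respect to $t$ has the sign of $r+t$, and the minimum is attained at $t=-r$.

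(3): We have $h(r,-2)=1-\frac{22}{7(4+r)}$ and $(4+r)(r^2-4r+13)=50+(r-1)^2(r+2)\ge50$.
\end{proof}

Fix an integer $a$, and put
$$
S(m)=\sum_{z\in\Omega_m}h(z+z^{-1},z^a+z^{-a}).
$$
Then $S(1)=10/7$, and $S(2)=-4/7$ if $a$ is odd.

\begin{lem}\label{sums}
The sum of the negative numbers among $S(3),S(4),\dots$ is greater than $-6/7$ if $a$ is odd, and greater than $-10/7$ if $a$ is even.
\end{lem}
\begin{proof}
Write $r=z+z^{-1}$ and $t=z^a+z^{-a}$. Let $\rho_j=\rho_j(m)$ be the mean of $z^j+z^{-j}$ over $\Omega_m$, which is given by \eqref{eq:ram}. The means of $P(r)$ and $Q(r)$ over $\Omega_m$ are
$$
\Phi(m)=306+690\rho_1-171\rho_2+14\rho_3,\qquad
\Psi(m)=-162+150\rho_1-81\rho_2+14\rho_3 .
$$
Let $m'=m/\gcd(m,a)$ be the order of $z^a$. By Lemma~\ref{ineq}(2),
\begin{equation}\label{eq:sep}
1512\,S(m)\ge\varphi(m)\big(\Phi(m)+\Psi(m')\big).
\end{equation}

\noindent
{\it Step 1.} $\Psi(m)\ge-204$ for $m\notin\{2,12,30\}$, while $\Psi(12)=-243$ and $\Psi(30)>-213$. Also, $\Phi(m)\ge213$ for $m\notin\{2,3,5,7,11,12,30,42\}$, and $\Phi(m)\ge243$ if $12\mid m$ and $m>12$.
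\medskip

If $4\mid m$, then $\rho_1=\rho_3=0$. Moreover, $\rho_2=1$ for $m=12$, $\rho_2=\frac12$ for $m=20$, and $\rho_2\le\frac13$ otherwise. If $4\nmid m$ and $m$ is not square-free, then $\rho_1=\rho_2=0$ and $|\rho_3|\le2$. The claims follow in both cases.

If $m$ is square-free, then $\Phi(m)=306+x\rho_1$ and $\Psi(m)=-162+y\rho_1$, where
$$
(x,y)=(533,83),\ (875,245),\ (491,41),\ (833,203)\quad\text{for}\quad\gcd(m,6)=1,\ 2,\ 3,\ 6,
$$
respectively. Only the case $\rho_1<0$ needs attention. Then $m$ is a prime and $\rho_1=-2/(m-1)$, or $(m,\rho_1)$ is $(30,-\frac14)$ or $(42,-\frac16)$, or $\rho_1\ge-\frac1{10}$. Substitution gives the claims.
\medskip

\noindent
{\it Step 2.} $S(m)\ge0$ for $m\notin\{2,3,5,7,12,30,42\}$, and also for $(m,m')=(42,2)$.
\medskip

If $m'\ne2$ and $m\ne11$, this follows from \eqref{eq:sep} and Step~1, as $m'\mid m$. For $m=11$ use $\Phi(11)>199$, $\Psi(11)>-179$ and $\Psi(1)=4$.

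Let $m'=2$, so that $m$ is even and $t=-2$. By Lemma~\ref{ineq}(3), $S(m)\ge0$ provided that $\rho_2-4\rho_1\le\frac{10}{11}$. If $4\mid m$, this holds unless $m=12$. If $4\nmid m$, then $\rho_2=-\rho_1$, and it holds unless $m\in\{2,30\}$.
\medskip

\noindent
{\it Step 3.} The remaining values of $m$.
\medskip

If $m=3$, then $r=-1$ and $t\in\{-1,2\}$, so $S(3)\ge-10/49$. Let $m\in\{5,7,12,30,42\}$.
\begin{itemize}
\item If $a\equiv\pm1\pmod m$, then $h(r,t)=(r+\frac67)/2$, and $S(m)>0$ as $\rho_1\ge-\frac12$.
\item If $m\in\{5,7\}$ and $m\mid a$, then $S(m)>0$ by \eqref{eq:sep}, as $\Phi(m)$ and $\Psi(1)$ are positive.
\item If $m=12$ and $m'<12$, then $t$ is constant on $\Omega_{12}$ and $r=\pm\sqrt3$. Thus
$$S(12)=4(3+t)\big(\tfrac67(6+t)-3\big)/\big((6+t)^2-3\big)>0 .$$
\item Let $m\in\{30,42\}$, and note that $\Phi(30)=97.75$ and $\Phi(42)>167$. If $m'\in\{6,10,14\}$, then $\Psi(m')>-81$ and $S(m)>0$. If $a$ is even, then $m'$ is odd and $\Psi(m')\ge-204$, so $S(30)>-0.57$ and $S(42)>-0.30$.
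\end{itemize}
Up to the sign of $a$ modulo $m$, thirteen pairs $(m,a)$ are left. For each of them $S(m)$ is twice a sum of at most six terms, and evaluating it gives the following values (decimals are rounded).
$$
\begin{array}{c|ccccccc}
(m,a)&(5,2)&(7,2)&(7,3)&(12,5)&(30,7)&(30,11)&(30,13)\\ \hline
S(m)&-2/7&0.37&0.15&-2/7&0.97&-0.16&0.60
\end{array}
$$
$$
\begin{array}{c|cccccc}
(m,a)&(30,15)&(42,5)&(42,11)&(42,13)&(42,17)&(42,19)\\ \hline
S(m)&0.20&1.69&2.15&0.54&1.54&1.73
\end{array}
$$

Let $a$ be odd. For $m\ge3$, a negative value can occur only if $m\in\{3,5,12,30\}$. Now $S(5)<0$ requires $a\equiv\pm2\pmod5$, whereas $S(30)<0$ requires $a\equiv\pm11\pmod{30}$, so at most one of these two is negative. The negative terms therefore sum to at least $-\frac{10}{49}-\frac27-\frac27>-\frac67$.

If $a$ is even, only $m\in\{3,5,30,42\}$ can contribute, and the sum is at least $-\frac{10}{49}-\frac27-0.57-0.30>-\frac{10}7$.
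\end{proof}

\section{Large eigenvalues and blocks}\label{sec:large}
The following notation is fixed in this section.
\medskip

\begin{quote}
$G\le\sym(V)$ is transitive, and $c\in G$ has at most $k$ orbits.\\[1ex]
$u\in V$ is a point whose orbit $U$ under $c$ satisfies $|U|\ge|V|/k$.\\[1ex]
$\Delta=(u,u^c)^G$, $\Delta(x)=\{y:(x,y)\in\Delta\}$ and $\delta=|\Delta(u)|$.\\[1ex]
$T=(A_\Delta+A_\Delta^{\top})/(2\delta)$, where $A_\Delta$ is the $0$-$1$ matrix of the relation $\Delta$.
\end{quote}
\medskip

We allow $u^c=u$. Besides $T$ we consider the matrix
$$
Y=\tfrac12(Z+Z^\top),\quad\text{where}\quad Z=\frac1{|G|}\sum_{g\in G}P_{g^{-1}cg}.
$$
Both $T$ and $Y$ are rational, symmetric and stochastic, so they have norm $1$, and both commute with $G$. By Schur's lemma, $Y$ acts on an irreducible submodule with character $\chi$ as the scalar $\operatorname{Re}\chi(c)/\chi(1)$.

\begin{lem}\label{dom}
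$T(x,y)\le k\,Y(x,y)$ for all $x,y\in V$.
\end{lem}
\begin{proof}
As $(x,x^c)\in\Delta$ for all $x\in U$, each $P_{g^{-1}cg}$ has at least $|U|$ non-zero entries in positions from $\Delta$. The matrix $Z$ is constant on $\Delta$, so its value there is at least $|U|/|\Delta|\ge1/(k\delta)$. Thus $A_\Delta/\delta\le kZ$ entrywise. Add the transposed inequality.
\end{proof}

The next lemma is the heart of the proof of Theorem~\ref{main}.

\begin{lem}\label{key}
For every $\varepsilon>0$ there is an integer $F(k,\varepsilon)\ge1$ with the following property. Suppose that $\C^V$ has a faithful irreducible submodule $W$ such that $W\cap H_1\ne0$ and $T$ acts on $W$ as a scalar $\lambda$ with $|\lambda|\ge\varepsilon$. Then $\delta\le F(k,\varepsilon)$.
\end{lem}
\begin{proof}
In this proof \emph{bounded} means bounded above in terms of $k$ and $\varepsilon$. With $\eta$ as in Lemma~\ref{atom}, put
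$$
\beta=\frac{\eta(\varepsilon^2/k^3)}{2k},\qquad\alpha=\frac{\beta^4}{2k},\qquad b=\lceil k/\eta(\alpha)\rceil .
$$
Let $N$ be the intersection of the kernels of all irreducible submodules of $\C^V$ of dimension at most $b$. We proceed in four steps.
\medskip

\noindent
{\it Step 1.} The order of $\la c\ra\cap N$ is bounded.
\medskip

Let $m$ be the order of an eigenvalue of $c$ on $W$. Let $X\in\{T,Y\}$, and let $O,O'$ be orbits of $c$ whose lengths are divisible by $m$. For $l\in\Z_m$ define
$$
\nu^X_{O,O'}(l)=\frac1{\sqrt{|O||O'|}}\sum X\big(x_O^{c^i},x_{O'}^{c^j}\big),
$$
where the sum is over all $i\in\Z_{|O|}$ and $j\in\Z_{|O'|}$ with $j-i\equiv l\pmod m$. Then
$$
\hat\nu^X_{O,O'}(z)=\la Xe_{O',z},e_{O,z}\ra\quad\text{whenever } z^m=1 .
$$
Taking $z=1$ shows that $\nu^X_{O,O'}$ is a weight.

By Lemma~\ref{galois}, $\lambda$ is an eigenvalue of $T$ on $H_z$ for at least $\varphi(m)/k$ elements $z\in\Omega_m$. For such $z$ the numbers $\hat\nu^T_{O,O'}(z)$ are the entries of the matrix of $T$ on $H_z$, so the squares of their moduli sum to at least $\varepsilon^2$. Hence for some pair $O,O'$ the mean of $|\hat\nu^T_{O,O'}|^2$ over $\Omega_m$ is at least $\varepsilon^2/k^3$. By Lemmas~\ref{atom} and~\ref{dom}, $\max\nu^Y_{O,O'}\ge2\beta$.

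Parseval's identity now shows that the mean of $|\hat\nu^Y_{O,O'}|^2$ over \emph{all} $m$-th roots of unity is at least $4\beta^2$. Since $|\hat\nu^Y_{O,O'}|\le1$, at least $\beta^2m$ of these roots satisfy $|\hat\nu^Y_{O,O'}(z)|\ge\beta$. Call them \emph{good}.

Let $I(z)$ be the set of characters of those irreducible submodules of $\C^V$ that meet $H_z$ non-trivially. Then $|I(z)|\le k$. If $z$ is good, then $Y$ has an eigenvalue of modulus at least $\beta$ on $H_z$, so $|\chi(c)|\ge\beta\chi(1)$ for some $\chi\in I(z)$. To see that $\chi$ often has small degree, put
$$
R(z)=\sum_{\chi\in I(z),\ \chi(1)>b}\big|\chi(c)/\chi(1)\big|^2 .
$$
For $\chi\in I(z)$, the multiplicities of the eigenvalues of $c$ in a module affording $\chi$, divided by $\chi(1)$, form a weight on $\Z_{\ord(c)}$ with maximum at most $k/\chi(1)$. If $\chi(1)>b$, this is less than $\eta(\alpha)$. By Lemma~\ref{atom}, the mean of $|\chi^\sigma(c)/\chi(1)|^2$ over the automorphisms $\sigma$ of the $|G|$-th cyclotomic field is then less than $\alpha$. As the permutation character is rational, $I(z^\sigma)=I(z)^\sigma$. Therefore the mean of $R$ over each Galois class, and hence over all $m$-th roots of unity, is at most $k\alpha=\beta^4/2$. Thus $R(z)\ge\beta^2$ for at most $\beta^2m/2$ of these roots.

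Consequently there are at least $\beta^2m/2$ good roots $z$ for which $I(z)$ contains a character of degree at most $b$. They all satisfy $z^n=1$, where $n$ is the order of $cN$ in $G/N$. So $\gcd(m,n)\ge\beta^2m/2$. This shows that every eigenvalue of $c^n$ on $W$ has order at most $2/\beta^2$. As $W$ is faithful, $\la c^n\ra=\la c\ra\cap N$ has bounded order.
\medskip

\noindent
{\it Step 2.} The $N$-orbits have bounded length.
\medskip

Let $e=J(b)!$, and let $L\lhd G$ be generated by $N$ and all $e$-th powers. By Theorem~\ref{jordan}, $L/N$ is abelian. Every $L$-orbit consists of the same number $w$ of $N$-orbits, and $L$ induces on these a regular abelian group. Hence $c^{ew}$ stabilises every $N$-orbit. The irreducible submodules of dimension at most $b$ consist of functions constant on the $N$-orbits, so $c^{ew}$ acts trivially on them, that is, $c^{ew}\in N$. Therefore
$$
|V|\le k\ord(c)\le kew\,|\la c\ra\cap N| .
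$$
An $N$-orbit has length at most $|V|/w$, which is bounded by Step~1.
\medskip

\noindent
{\it Step 3.} The ratio $|V|/\dim W$ is bounded.
\medskip

Let $p$ be the factorial of the length of an $N$-orbit. The exponent of $N$ divides $p$. Each irreducible $N$-submodule of $\C^V$ embeds in the permutation module of one $N$-orbit, so $N$ induces a group of order at most $p$ on each $N$-homogeneous component of $W$.

By Theorem~\ref{clifford} and the normality of $L$, the $L$-orbits on these components have a common length $\ell\le\dim W$. Let $g\in L$. As $L/N$ is abelian, $g^\ell$ stabilises each component, and it induces an automorphism of the image of $N$ there. Since $W$ is faithful, it follows that $g^{\ell\cdot p!}$ lies in $K:=C_L(N)$. Now $[K,K]\le N\cap K\le Z(K)$, so $[x^p,y]=[x,y]^p=1$ for $x,y\in K$. Thus, with $s=\ell\cdot p!\cdot p$, the group
$$
M=\la g^s:g\in L\ra\le Z(K)
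$$
is an abelian normal subgroup of $G$.

The element $c^{es}\in M$ fixes a non-zero vector of $W$. Hence some linear character $\psi$ of $M$ occurring in $W$ satisfies $\psi(c^{es})=1$. Take a non-zero function in $W$ on which $M$ acts by $\psi$, and a point $v$ at which it does not vanish. Then $\psi$ is trivial on the stabiliser $M_v$.

Consider the regular abelian group induced by $L$ on the $N$-orbits inside $v^L$. As $c^e$ has at most $ke$ orbits on $V$, its image generates a subgroup of index at most $ke$. Put $q=(ke)!$. For any $g\in L$ there is then an integer $j$ such that $g^q$ and $c^{ej}$ have the same image. So the element $x=g^{qs}c^{-ejs}$ of $M$ stabilises $v^N$, and $x^p$ fixes $v$. It follows that $\psi(g^s)^{pq}=\psi(x^p)=1$, whence $\psi^{pq}=1$.

By Theorem~\ref{clifford}, all characters of $M$ occurring in $W$ are conjugate to $\psi$. As $W$ is faithful, the exponent of $M$ divides $pq$. Hence $|V|\le k\ord(c)\le kespq$, which is a bounded multiple of $\ell$.
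\medskip

\noindent
{\it Step 4.} The number $\delta$ is bounded.
\medskip

The entries of $T$ are at most $1/\delta$ and sum to $|V|$. Thus
$$
\varepsilon^2\dim W\le\operatorname{tr}T^2=\sum_{x,y}T(x,y)^2\le|V|/\delta,
$$
and Step~3 completes the proof.
\end{proof}

\begin{cor}\label{quot}
Let $W$ be as in Lemma~\ref{key}, but with an arbitrary kernel $K$. Then, for each $x\in V$, the set $\Delta(x)$ meets at most $F(k,\varepsilon)$ orbits of $K$.
\end{cor}
\begin{proof}
Let $\bar V$ be the set of $K$-orbits, and identify $\C^{\bar V}$ with the space of functions constant on them. Then $W\le\C^{\bar V}$, so $G/K$ is faithful on both $W$ and $\bar V$. The images of $G$, $c$ and $u$ satisfy the assumptions of this section with the same $k$. Let $\bar\Delta$ and $\bar T$ be the corresponding relation and matrix.

The stabiliser of $\bar x=x^K$ is $G_xK$. So $\bar\Delta(\bar x)$ consists of the $K$-orbits meeting the $G_x$-orbit $\Delta(x)$, and $\Delta(x)$ is distributed evenly among them. The same holds for the transposed relation. Hence $T$ acts on $\C^{\bar V}$ as $\bar T$, and Lemma~\ref{key} applies.
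\end{proof}

\begin{prop}\label{share}
There is $\gamma(k)>0$, depending only on $k$, such that $\sum_{y\in U}T(u,y)\ge\gamma(k)$.
\end{prop}
\begin{proof}
Define $\varepsilon_0=1$ and, recursively, $F_i=F(k,\varepsilon_i)^k$ and $\varepsilon_{i+1}=\varepsilon_i/(8k^2F_i)$. We show that $\gamma(k)=\varepsilon_{k+1}$ will do.

Split each eigenspace of $T$ into mutually orthogonal irreducible submodules. Let $W_1,\dots,W_l$ be those summands that meet $H_1$ non-trivially, and let $\lambda_j$ be the eigenvalue of $T$ on $W_j$. Then $l\le k$ and $H_1\le W_1\oplus\dots\oplus W_l$. Choose $i\in\{0,\dots,k\}$ such that no $|\lambda_j|$ lies in $[\varepsilon_{i+1},\varepsilon_i)$, and call $W_j$ \emph{large} if $|\lambda_j|\ge\varepsilon_i$.

The orbits of the kernel of a large $W_j$ form a block system for $G$. Let $\B$ be the common refinement of these systems. By Corollary~\ref{quot}, each $\Delta(x)$ meets at most $F_i$ blocks of $\B$, and being a $G_x$-orbit, it is distributed evenly among them. Let $\tilde U$ be the union of the blocks meeting $U$. For $x\in U$ we have $x^c\in\Delta(x)\cap U$, so
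\begin{equation}\label{eq:tilde}
\sum_{y\in\tilde U}T(x,y)\ge\frac1{2F_i}\qquad(x\in U).
\end{equation}

Let $\xi$ be the characteristic function of $U$, let $\xi_1$ be its orthogonal projection onto the functions constant on the blocks of $\B$, and let $\xi_2=\xi-\xi_1$. As $\la c\ra$ is transitive on the blocks meeting $U$, the function $\xi_1$ equals $|U|/|\tilde U|\ge1/k$ on $\tilde U$ and vanishes elsewhere. By \eqref{eq:tilde},
$$
\la T\xi_1,\xi_1\ra\ge\frac{|U|}{2k^2F_i}\ge4\varepsilon_{i+1}|U| .
$$
The function $\xi_2$ lies in $H_1$. It is orthogonal to every large $W_j$, because the functions in $W_j$ are constant on the blocks. Hence $\|T\xi_2\|\le\varepsilon_{i+1}\|\xi_2\|$. Since $\xi$, $\xi_1$ and $\xi_2$ are real and have norm at most $\sqrt{|U|}$, we obtain
$$
|U|\sum_{y\in U}T(u,y)=\la T\xi,\xi\ra=\la T\xi_1,\xi_1\ra+\la T\xi_2,\xi+\xi_1\ra\ge2\varepsilon_{i+1}|U| .
$$
As $\varepsilon_{i+1}\ge\varepsilon_{k+1}$, the result follows.
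\end{proof}

\section{Proof of Theorem~\ref{two}}\label{sec:two}
Suppose that $\G\in\F_2(d)$ is $1$-walk-regular and $d\ge7$. Choose $c$, $u$ and $U$ as in Lemma~\ref{gen}. Since $d>2$, there is a second orbit $U'$, and it induces a regular graph, of valence $s$ say. Counting the edges between the orbits gives $|U|(d-2)=|U'|(d-s)$. Thus $s\le2$, with equality exactly when $|U|=|U'|$. Put
$$
D=d-2-s\ge3,\qquad\kappa=2D/d .
$$

Let $\Lambda$ be the set of roots of unity $z$ such that the adjacency matrix $A$ has the eigenvalue $-D$ on $H_z$. On $H_1$ the matrix $A$ has trace $2+s$ and the eigenvalue $d$, so $1\in\Lambda$. By Lemma~\ref{galois}, $\Lambda$ is a union of sets $\Omega_m$.

If $\dim H_z=1$, then the eigenvalue of $A$ on $H_z$ has modulus at most $2$. So for $z\in\Lambda$ the space $H_z$ has the basis $e_{U,z},e_{U',z}$, in which $A$ has a matrix
$$
\begin{pmatrix}r&y\\ \bar y&t\end{pmatrix},\qquad r=z+z^{-1},\quad-s\le t\le s,\quad|y|^2=(D+r)(D+t).
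$$
As $D+r$ and $D+t$ are positive, the eigenvalue $-D$ of this matrix is simple, and the first coordinate of a unit eigenvector has squared modulus
$$
w(z)=\frac{D+t}{2D+r+t}.
$$
Let $E$ be the orthogonal projection onto the $(-D)$-eigenspace of $A$. Since $E$ is real,
$$
E(u,u)=\frac1{|U|}\sum_{z\in\Lambda}w(z),\qquad E(u,u^c)=\frac1{|U|}\sum_{z\in\Lambda}w(z)\frac r2 .
$$
Lemma~\ref{walk} therefore gives
\begin{equation}\label{eq:zero}
\sum_{z\in\Lambda}w(z)(r+\kappa)=0 .
\end{equation}
We show that this sum is in fact positive.
\medskip

\noindent
{\it Case 1.} $s\le1$.
\medskip

Here $D\ge4$ and $\kappa\ge8/7$. Moreover, $t=0$ if $s=0$, and $t=z^{|U'|/2}=\pm1$ if $s=1$. So $t$ is constant on each $\Omega_m\subseteq\Lambda$.

The term $z=1$ in \eqref{eq:zero} is at least $\frac25\cdot\frac{22}7$, which exceeds $\frac67$. The term $z=-1$, if present, is at least $-\frac67$. The terms with $z\in\Omega_3$ are positive.

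Let $m\ge4$ and $\Omega_m\subseteq\Lambda$, and put $B=2D+t\ge7$. The function $r\mapsto(r+\frac87)/(B+r)$ is increasing and concave on $[-2,2]$, and by \eqref{eq:ram} the mean of $r$ over $\Omega_m$ is at least $-\frac12$. Comparing the function with its chord, we find that its mean over $\Omega_m$ is at least
$$
\frac38\cdot\frac{22}{7(B+2)}-\frac58\cdot\frac6{7(B-2)}>0 .
$$
Thus $\Omega_m$ contributes positively, and \eqref{eq:zero} fails.
\medskip

\noindent
{\it Case 2.} $s=2$.
\medskip

A cyclic group has at most one involution, so the neighbours in $U'$ of a vertex $v\in U'$ are $v^{c^a}$ and $v^{c^{-a}}$ for some integer $a$. Hence $t=z^a+z^{-a}$. As $d=D+4$, the terms of \eqref{eq:zero} are $h_D(r,t)$, and Lemma~\ref{ineq}(1) yields
\begin{equation}\label{eq:neg}
\sum_{m:\ \Omega_m\subseteq\Lambda}S(m)\le0 .
\end{equation}

If $a$ is odd, the terms with $m\le2$ sum to at least $\frac{10}7-\frac47=\frac67$. If $a$ is even, then $-1\notin\Lambda$. Indeed, for $z=-1$ the entry $y$ is an integer, while $(D+r)(D+t)=D^2-4$ is not a square. So in this case the terms with $m\le2$ sum to $\frac{10}7$. In either case \eqref{eq:neg} contradicts Lemma~\ref{sums}. \qed

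\section{Proof of Theorem~\ref{main}}\label{sec:main}
Let $\G\in\F_k(d)$ be edge-transitive. By Lemma~\ref{gen}, the assumptions of Section~\ref{sec:large} hold with $G=\aut(\G)$. The arc set of $\G$ is either $\Delta$ or the disjoint union of $\Delta$ and its transpose. In both cases $dT$ is the adjacency matrix of $\G$. As $u$ has two neighbours in $U$, Proposition~\ref{share} gives
$$
d\le2/\gamma(k).
$$

For odd $m\ge3$, the tensor product $K_{2k}\times C_m$ is edge-transitive of valence $4k-2$. A fixed-point-free involution of $K_{2k}$, combined with a rotation of $C_m$ of order $m$, is an automorphism with $k$ orbits, each inducing $K_2\times C_m\cong C_{2m}$. Hence $f(k)$ exists and $f(k)\ge4k-2$. Together with Theorem~\ref{two} and Lemma~\ref{gen}, this gives $f(2)=6$.
\medskip

It remains to prove the last inequality. Let $q$ be a prime power, and let $V$ be the set of pairs $(p,\pi)$, where $p$ is a point and $\pi$ is a plane of $PG(3,q)$ with $p\notin\pi$. Then $|V|=q^3(q+1)(q^2+1)$. Write $(p,\pi)\to(p',\pi')$ if $p\in\pi'$ and $p'\notin\pi$. This relation is antisymmetric. Let $\G_q$ be the underlying undirected graph.

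If $(p,\pi)\to(p',\pi')$, then we can represent $p,p'$ by vectors $x,x'$ and $\pi,\pi'$ by linear forms $\phi,\phi'$ so that
$$
\phi(x)=\phi(x')=\phi'(x')=1,\qquad\phi'(x)=0 .
$$
Then $x,x'$ form a basis of a complement of $\ker\phi\cap\ker\phi'$. It follows that $GL_4(q)$ is transitive on such configurations, so $\G_q$ is edge-transitive. Given $(p,\pi)$, there are $q^2+q+1$ choices for $\pi'$ and then $q^3-q^2$ choices for $p'$. Thus $\G_q$ has valence $2q^2(q^3-1)$.

Identify the points with the cyclic group $\FF_{q^4}^*/\FF_q^*$, and let $O=\la\omega\ra$ be its subgroup of order $q^2+1$. Multiplication by $\omega$ induces an automorphism of $\G_q$ with $q^3(q+1)$ orbits, all of length $q^2+1$.

The set $O$ is an elliptic quadric (see \cite{E}), but we only need a plane $\pi$ with $\pi\cap O=\{1\}$. Take the plane given by the $3$-dimensional subspace $\{x:x+x^{q^2}\in\FF_q\}$, which contains $1$. If $x$ represents a point of $\pi\cap O$, then $x+x^{q^2}$ and $x^{q^2+1}$ lie in $\FF_q$. So $x$ is a root of a quadratic polynomial over $\FF_q$, and $x^{q^2}=x$. Hence $2x,x^2\in\FF_q$, which forces $x\in\FF_q$ in every characteristic.

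The orbit of the vertex $(\omega,\pi)$ consists of the vertices $u_i=(\omega^{i+1},\omega^i\pi)$, $i\in\Z_{q^2+1}$. The point of $u_i$ lies in the plane of $u_j$ if and only if $j=i+1$. This orbit therefore induces a cycle, and
$$
f\big(q^3(q+1)\big)\ge2q^2(q^3-1).
$$
The function $f$ is non-decreasing, and the ratio of consecutive primes tends to $1$. It follows that $f(k)\ge(2-o(1))k^{5/4}$. \qed

\end{document}
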